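\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\unif}{\stackrel{\mbox{\tiny unif.}}{\approx}}
\DeclareMathOperator{\E}{\mathbf{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbf{Pr}}

\title{A Short Proof of Approximate Strong Revenue Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an auctioneer runs Myerson's auction for a prior that slightly underestimates the bidders' values.
How far can the revenue fall below what the prior predicts?
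A theorem of Chen, Huang, Majdi, and Yan bounds the loss by $\epsilon$ in every single-parameter auction, provided that the prior is $\epsilon$-close to the truth.
We give a short proof that improves the bound to $\epsilon^2$ and covers constraints that are not downward-closed, where the original argument has a gap.
The proof bounds the revenue by a tangent line of the expected virtual welfare, and then bounds one second derivative.
The theorem has a second bound, for uniformly close distributions.
We prove it for downward-closed constraints, show that it is false in general, and give the correct general bound.
As an application, we get a short proof that matroids are the only downward-closed set systems in which the loss is never positive.
\end{abstract}

\section{Introduction}

Myerson's auction~\cite{Myerson} maximizes the expected revenue from bidders with independent, one-dimensional values.
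It turns each bid into an ironed virtual value and picks the feasible allocation of largest virtual welfare.
The virtual values are computed from a prior, and in practice the prior is only an estimate.
A cautious auctioneer may therefore pick a prior $\tD$ that is stochastically dominated by the true distribution $D$.
The hope is that the resulting auction $M_{\tD}$ earns at least as much on $D$ as it would on $\tD$.

\subsection{Underestimated Priors and Revenue Loss}

Devanur, Huang, and Psomas~\cite{DHP} justified this hope under matroid constraints and named the property \emph{strong revenue monotonicity}.
Chen, Huang, Majdi, and Yan~\cite{CHMY} showed that it fails for every other downward-closed set system.
Their main positive result~\cite[Theorem~3.5]{CHMY} is an approximate version, stated for all single-parameter auctions with $n$ bidders and rank $k$, and for $0<\epsilon\le1$.
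It bounds the loss $M_{\tD}(\tD)-M_{\tD}(D)$ by $\epsilon$ if the distributions are $\epsilon$-close, and by $\sqrt{n/k}\cdot\epsilon$ if they are $\epsilon$-close uniformly.
Section~\ref{sec:prelim} recalls both notions.

We know of no proof other than the original one.
It reduces to regular priors, decomposes the allocation rule into thresholds in quantile space, and analyzes each threshold using truncated auxiliary distributions and a case distinction at the monopoly price.
The last step~\cite[Lemma~3.6]{CHMY} assumes that the virtual value at the threshold is nonnegative.
This is justified under downward-closed constraints.
Under general constraints, however, the auction may serve bidders with very negative virtual values, and the argument does not cover them.

\paragraph{Our Contribution.}
We prove the theorem from two short lemmas, which treat regular and irregular priors alike and need no thresholds.
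Move every bidder's distribution linearly from $\tD_i$ to $D_i$, and let $f(s)$ be the expected maximum virtual welfare at time $s\in[0,1]$, always using the virtual values of $\tD$.
Then $M_{\tD}(\tD)=f(0)$.
The first lemma says that
\[
    M_{\tD}(D)\ \ge\ f(1)-f'(1)~.
\]
Hence the loss is at most $\int_0^1 s f''(s)\,ds$.
The second lemma shows that $sf''(s)\le\epsilon^2$ for $\epsilon$-close distributions, because the maximum virtual welfare is a convex function of the virtual values.
The first lemma alone already gives both of the original bounds for downward-closed auctions (Theorem~\ref{thm:main}(b) and Remark~\ref{rem:first-order}).
It also gives the theorem of~\cite{DHP} (Section~\ref{sec:matroid}).

One part of the original statement cannot be proved: the uniform bound is false without downward-closedness (Theorem~\ref{thm:counter}).
We show that it holds in general once it is multiplied by $k$, and that a factor of this order is necessary.
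The sample complexity upper bounds of~\cite{CHMY} invoke only the nonuniform bound, so the counterexample does not affect them.
Table~\ref{tab:summary} summarizes the results.

\begin{table}[t]
\centering
\caption{Upper bounds on the loss $M_{\tD}(\tD)-M_{\tD}(D)$ when $D$ dominates $\tD$.}
\label{tab:summary}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\toprule
Closeness & Constraint & Stated in \cite{CHMY} & \textbf{This Paper}\\
\midrule
Nonuniform & Arbitrary & $\epsilon$ & $\epsilon^2$ \quad(Thm.~\ref{thm:main}(a))\\
Uniform & Downward-closed & $\sqrt{n/k}\cdot\epsilon$ & $\sqrt{n/k}\cdot\epsilon$ \quad(Thm.~\ref{thm:main}(b))\\
Uniform & Arbitrary & $\sqrt{n/k}\cdot\epsilon$ \ (false, Thm.~\ref{thm:counter}) & $\sqrt{nk}\cdot\epsilon$ \quad(Thm.~\ref{thm:main}(c))\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Works}

The closest work is~\cite{CHMY}.
From it we take two ideas: evaluating the prior's virtual welfare on the true distribution, and integrating by parts against the gap between the two CDFs.
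Our examples adapt its all-or-nothing constraint and its two-point distributions.

Our first lemma is a virtual-value analogue of the formula for VCG revenue in terms of the bidders' marginal contributions.
Ausubel and Milgrom~\cite{AM} linked the monotonicity of VCG revenue to submodularity, and Dughmi, Roughgarden, and Sundararajan~\cite{DRS} linked it to matroids.
For Myerson's auction under matroid constraints, \cite{DHP} used an amortization argument.
Arsenis, Drosis, and Kleinberg~\cite{ADK} charged a misspecified bidder's payment to the virtual value that it displaces, and proved a matroid characterization in their model.
Our lemma extends this kind of charging to arbitrary constraints.
Differentiating along a path of product distributions is familiar from the multilinear extension of submodular functions~\cite{CCPV}.

Guo, Huang, and Zhang~\cite{GHZ} used dominated empirical priors to obtain nearly tight sample complexity bounds under matroid constraints.
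Brustle, Cai, and Daskalakis~\cite{BCD} studied uniformly close priors in single-item auctions, without assuming dominance.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notations.}
We identify a distribution on $\R$ with its CDF, and write $h(P)$ for $\E_{z\sim P}h(z)$.
For product distributions, $D\succeq\tD$ means that $D_i(v)\le\tD_i(v)$ for all $i$ and $v$.

\subsection{Single-parameter Auctions}

There are $n$ bidders with independent values in $[0,1]$, and a compact set $\X\subseteq[0,1]^n$ of feasible allocations.
Its \emph{rank} is $k=\max_{x\in\X}\sum_i x_i>0$.
It is \emph{downward-closed} if setting a coordinate to zero preserves feasibility.
Define
\[
    W(z)=\max_{x\in\X}\ \sum_{i=1}^n x_iz_i \qquad (z\in\R^n)~.
\]
This function is convex.
Its subgradients lie in the convex hull of $\X$, so their coordinates are in $[0,1]$ and sum to at most $k$.

\paragraph{Optimal Auction.}
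Fix the prior $\tD$.
The ironed revenue curve $\bar R_i$ is the upper concave envelope of the origin and the points $(q,pq)$, where $p\in[0,1]$ and $q=\Pr_{u\sim\tD_i}[u\ge p]$.
The ironed virtual value $\varphi_i(v)$ is the right derivative of $\bar R_i$ at $1-\tD_i(v)$.
It is finite on the interval $\{v:\tD_i(v)>0\}$.
Values drawn from $\tD_i$, or from any $D_i\succeq\tD_i$, lie in this interval almost surely, and we consider only such values.

Myerson's auction $M_{\tD}$ picks an allocation $x(v)$ that attains $W(\varphi(v))$, where $\varphi(v)=(\varphi_i(v_i))_{i\le n}$.
Ties are broken by any rule that depends only on $\varphi(v)$.
Bidder $i$ pays $p_i(v)=v_ix_i(v)-\int_{\ell_i}^{v_i}x_i(t,v_{-i})\,dt$, where $\ell_i$ is the bottom of the support of $\tD_i$.%
\footnote{One may instead integrate from $0$, with $\varphi_i=-\infty$ below the support. This lowers $p_i$ by the constant $\ell_i\min_{x\in\X}x_i$, which cancels in all of our comparisons.}
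We write $M_{\tD}(D)$ for the expected revenue when the values are drawn from $D$.
We use the following standard facts~\cite{Myerson,Hartline}.
\begin{itemize}
    \item[(F1)] The function $\varphi_i$ is nondecreasing, $\varphi_i(v)\le v$, and $\varphi_i(\tD_i)=\bar R_i(1)\ge0$.%
    \footnote{To see that $\varphi_i(v)\le v$, suppose otherwise, and draw the line of slope $v$ that meets $\bar R_i$ at $1-\tD_i(v)$. To the left it lies above $\bar R_i$, and so above the origin. Hence it also lies above the points $(q,pq)$ to the right, which have $p\le v$. It therefore dominates $\bar R_i$, which contradicts $\varphi_i(v)>v$.}
    \item[(F2)] The auction is truthful, and $x_i$ is nondecreasing in $v_i$.
    \item[(F3)] For every $v_{-i}$ we have $\E_{v_i\sim\tD_i}p_i(v)=\E_{v_i\sim\tD_i}\varphi_i(v_i)x_i(v)$.
    In particular, $M_{\tD}(\tD)=\E_{v\sim\tD}W(\varphi(v))$.
\end{itemize}

\subsection{Closeness of Distributions}

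The two notions below are those of~\cite{CHMY}.
We write $D\approx_\epsilon\tD$ if, for all $i$ and $v$,
\[
    \big|D_i(v)-\tD_i(v)\big|\ \le\ \sqrt{\min\big\{D_i(v)(1-D_i(v)),\ \tD_i(v)(1-\tD_i(v))\big\}\cdot\frac{\epsilon^2}{4nk}}+\frac{\epsilon^2}{2nk}~.
\]
We write $D\unif_\epsilon\tD$ if $|D_i(v)-\tD_i(v)|\le\epsilon/\sqrt{nk}$ for all $i$ and $v$.

\section{Approximate Strong Revenue Monotonicity}

\begin{theorem}
\label{thm:main}
Let $D\succeq\tD$ be product value distributions, and let $\epsilon>0$.
\begin{itemize}
    \item[(a)] If $D\approx_\epsilon\tD$, then $M_{\tD}(D)\ge M_{\tD}(\tD)-\epsilon^2$.
    \item[(b)] If $D\unif_\epsilon\tD$ and $\X$ is downward-closed, then $M_{\tD}(D)\ge M_{\tD}(\tD)-\sqrt{n/k}\cdot\epsilon$.
    \item[(c)] If $D\unif_\epsilon\tD$, then $M_{\tD}(D)\ge M_{\tD}(\tD)-\sqrt{nk}\cdot\epsilon$.
\end{itemize}
\end{theorem}

Let $P_i$ and $Q_i$ be the distributions of $\varphi_i(v_i)$ under $D_i$ and $\tD_i$ respectively, and let $P$ and $Q$ be their products.
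Since $\varphi_i$ is monotone, each pair $(P_i(t),Q_i(t))$ is a value or a left limit of $(D_i,\tD_i)$.
Thus $P$ and $Q$ inherit dominance and closeness from $D$ and $\tD$.
Put $\delta_i=Q_i-P_i\ge0$.
By (F1), the virtual values are at most $1$, and
\begin{equation}
\label{eq:mass}
    \int_{-\infty}^1 Q_i(t)\,dt=1-\varphi_i(\tD_i)\le1~.
\end{equation}
So $P_i$ and $Q_i$ have finite means, and for every Lipschitz $h:\R\to\R$, integration by parts gives
\begin{equation}
\label{eq:parts}
    h(P_i)-h(Q_i)=\int_{-\infty}^1h'(t)\,\delta_i(t)\,dt~.
\end{equation}
Finally, let $P^s$ be the product of the mixtures $P_i^s=sP_i+(1-s)Q_i$, and define
\[
    f(s)=W(P^s)\qquad(0\le s\le1)~.
\]
This is a polynomial in $s$, and $f(0)=M_{\tD}(\tD)$ by (F3).

\subsection{Revenue and the Tangent Line}

When a bidder raises its bid, the extra payment covers whatever virtual welfare the other bidders lose.
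The first lemma adds up this observation over the bidders.

\begin{lemma}
\label{lem:tangent}
If $D\succeq\tD$, then $M_{\tD}(D)\ge f(1)-f'(1)$.
\end{lemma}

\begin{proof}
Fix $i$ and $v_{-i}$, and consider the following function of $v_i$:
\[
    r(v_i)=p_i(v)+\sum_{j\ne i}\varphi_j(v_j)\,x_j(v)~.
\]
We claim that $r$ is nondecreasing.
Suppose that $v_i$ rises from $u$ to $w$, and that $x_i$ rises by $\Delta$ as a result.
By truthfulness at $u$, the payment rises by at least $u\Delta$.
By the optimality of the allocation at $w$, the sum over $j\ne i$ falls by at most $\varphi_i(w)\Delta\le w\Delta$.
Hence $r(w)-r(u)\ge-(w-u)\Delta$.
Applying this to $m$ equal pieces of $[u,w]$ gives $r(w)-r(u)\ge-(w-u)\Delta/m$, and the claim follows as $m\to\infty$.

Dominance and (F3) now give $r(D_i)\ge r(\tD_i)=\E_{v_i\sim\tD_i}W(\varphi(v))$.
Average over $v_{-i}\sim D_{-i}$ and sum over $i$:
\[
    M_{\tD}(D)+(n-1)\,W(P)\ \ge\ \sum_{i=1}^nW(Q_i\times P_{-i})~.
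\]
This is the lemma, because $f(1)=W(P)$ and, by the product rule,
\begin{equation}
\label{eq:slope}
    f'(1)=\sum_{i=1}^n\big(W(P)-W(Q_i\times P_{-i})\big)~.\qedhere
\end{equation}
\end{proof}

\subsection{Curvature of the Virtual Welfare}

It remains to show that $f$ cannot bend far above its tangent.
The second derivative $f''$ involves the mixed partial derivatives of $W$.
Convexity bounds them by the pure ones, which integrate to allocations.

\begin{lemma}
\label{lem:curvature}
Suppose that $\delta_i^2\le c\,Q_i(1-P_i)$ pointwise for every $i$, where $c\ge0$.
Then $sf''(s)\le c\,nk$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
We may assume that $W$ is smooth with bounded second derivatives.
Indeed, convolving $W$ with a Gaussian preserves convexity and the bounds on its gradient, and the coefficients of $f$ converge to the original ones as the variance tends to zero.

Write $W_i$ and $W_{ij}$ for partial derivatives, and let $z\sim P^s$.
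All integrals below are over $(-\infty,1]$.
By the product rule, and by Eqn.~\eqref{eq:parts} in coordinates $i$ and $j$,
\[
    f''(s)=\sum_{i\ne j}\E\iint W_{ij}(a,b,z_{-ij})\,\delta_i(a)\,\delta_j(b)\,da\,db~.
\]
Let $T_i(a)=\Pr[z_i>a]$.
Since $T_i\ge s(1-P_i)$, we have $s\,\delta_i^2\le c\,Q_iT_i$.
Convexity gives $W_{ij}\le\sqrt{W_{ii}W_{jj}}$.
By the AM--GM inequality,
\[
    s\,W_{ij}\,\delta_i(a)\,\delta_j(b)\ \le\ \frac c2\Big(W_{ii}\,T_i(a)\,Q_j(b)+W_{jj}\,T_j(b)\,Q_i(a)\Big)~.
\]
The two terms contribute equally to the sum over ordered pairs.
Therefore
\begin{align*}
    sf''(s)
    &\le c\sum_j\int Q_j(b)\sum_{i\ne j}\E\int W_{ii}(a,b,z_{-ij})\,T_i(a)\,da\,db\\
    &\le c\sum_j\int Q_j(b)\ \E\sum_{i\ne j}W_i(b,z_{-j})\,db
    \tag{$\int_{-\infty}^{z_i}W_{ii}\,da\le W_i$, as $W_i\ge0$}\\
    &\le c\,nk~.
    \tag{rank $k$ and Eqn.~\eqref{eq:mass}}
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
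By Lemma~\ref{lem:tangent},
\begin{equation}
\label{eq:loss}
    M_{\tD}(\tD)-M_{\tD}(D)\ \le\ f(0)-f(1)+f'(1)\ =\ \int_0^1sf''(s)\,ds~.
\end{equation}
So the loss is at most $c\,nk$ for any $c$ that is valid in Lemma~\ref{lem:curvature}.
Put $\eta=\epsilon/\sqrt{nk}$ and $y=Q_i(1-P_i)$.
Note that $y\ge P_i(1-P_i)$ and $y\ge\delta_i$.

For (a), closeness gives $\delta_i\le\frac12\eta\sqrt y+\frac12\eta^2$.
If $\sqrt y\ge\eta$, this is at most $\eta\sqrt y$.
Otherwise $\delta_i\le y\le\eta\sqrt y$.
Hence $c=\eta^2$ is valid, and $c\,nk=\epsilon^2$.

For (c), we have $\delta_i\le\eta$ and $\delta_i\le y$.
Hence $c=\eta$ is valid, and $c\,nk=\sqrt{nk}\cdot\epsilon$.

For (b), downward-closedness makes $W$ constant in $z_i$ on $(-\infty,0]$.
By Eqns.~\eqref{eq:parts} and~\eqref{eq:slope},
\begin{equation}
\label{eq:first-order}
    f'(1)=\sum_{i=1}^n\int_0^1g_i(t)\,\delta_i(t)\,dt~,
\end{equation}
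where $g_i(t)\in[0,1]$ is the derivative of $t\mapsto W(t,P_{-i})$.
Thus $f'(1)\le n\eta=\sqrt{n/k}\cdot\epsilon$.
Since $W$ is nondecreasing, $f(0)\le f(1)$, and Eqn.~\eqref{eq:loss} completes the proof.
\end{proof}

\begin{remark}
\label{rem:first-order}
For downward-closed $\X$, the original bound $\epsilon$ in case (a) does not need Lemma~\ref{lem:curvature}.
Let $\bar x_i=\E_{v\sim D}x_i(v)$.
The allocation is a subgradient of the convex function $W$, so $g_i(t)(1-P_i(t))\le\bar x_i$.
Hence $g_i\delta_i\le\eta\,g_i\sqrt{1-P_i}\le\eta\sqrt{\bar x_i}$.
By Eqn.~\eqref{eq:first-order} and Cauchy--Schwarz, as in~\cite{CHMY}, the loss is at most $\eta\sum_i\sqrt{\bar x_i}\le\eta\sqrt{nk}=\epsilon$.
\end{remark}

\subsection{Counterexample for Uniform Closeness}

We next show that part (b) needs downward-closedness, and that part (c) cannot be improved by more than a constant factor in general.

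\begin{theorem}
\label{thm:counter}
For all large $n$ and all $1\le k\le n$, let $\epsilon=\sqrt{k/n}$.
There are a rank-$k$ auction and distributions $D\succeq\tD$ with $D\unif_\epsilon\tD$ such that
\[
    M_{\tD}(D)<M_{\tD}(\tD)-k/4~.
\]
Here $\sqrt{n/k}\cdot\epsilon=1$ and $\sqrt{nk}\cdot\epsilon=k$.
\end{theorem}

\begin{proof}
Let $\X=\{(0,\dots,0),(\frac kn,\dots,\frac kn)\}$.
Every value is $0$ or $1$.
It is $0$ with probability $1.1/n$ under $\tD$ and with probability $0.1/n$ under $D$.
The CDFs differ by at most $1/n=\epsilon/\sqrt{nk}$.

We have $\varphi_i(1)=1$, and $\varphi_i(v)=1-n/1.1$ for $v<1$.
With $m$ zeros the virtual values sum to $n(1-m/1.1)$, so the auction allocates exactly when $m\le1$.
If $m=0$, nobody is pivotal and nobody pays.
If $m=1$, each of the other $n-1$ bidders pays $k/n$.
When each value is $0$ with probability $\mu/n$, the revenue is therefore
\[
    k\cdot\frac{n-1}{n}\cdot\mu\Big(1-\frac\mu n\Big)^{n-1}=k\big(\mu e^{-\mu}+o(1)\big)~.
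\]
Finally, $1.1e^{-1.1}-0.1e^{-0.1}>0.27$.
\end{proof}

For example, when $n=k=10$ and $\epsilon=1$, the revenue falls from about $3.47$ to about $0.82$, whereas the uniform bound stated in~\cite{CHMY} allows a loss of only $1$.

\section{Application to Matroids}
\label{sec:matroid}

Now let $\X$ consist of the indicator vectors of a downward-closed set system, or of their convex combinations.
Let $\rho(S)$ be the largest size of a feasible subset of $S$.
The system is a \emph{matroid} if, for all feasible $I$ and $J$ with $|I|<|J|$, some element of $J\setminus I$ can be feasibly added to $I$.
In a matroid, $\rho$ is submodular and the greedy algorithm finds a feasible set of maximum weight~\cite{Edmonds}.
The ``if'' direction below is due to~\cite{DHP}, and the converse is due to~\cite[Theorem~3.3]{CHMY}.

\begin{theorem}
A downward-closed set system satisfies $M_{\tD}(D)\ge M_{\tD}(\tD)$ for all $D\succeq\tD$ if and only if it is a matroid.
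\end{theorem}

\begin{proof}
In a matroid, the greedy algorithm gives $W(z)=\int_0^\infty\rho(\{i:z_i>t\})\,dt$.
Couple $z\sim P$ and $\tilde z\sim Q$, independently across bidders, so that $z\ge\tilde z$.
For $A=\{i:\tilde z_i>t\}$ and $B=\{i:z_i>t\}$, submodularity gives
\[
    \sum_{i\in B\setminus A}\big(\rho(B)-\rho(B\setminus\{i\})\big)\ \le\ \rho(B)-\rho(A)~.
\]
Integrating over $t$ and taking expectations, we get $f'(1)\le f(1)-f(0)$ by Eqn.~\eqref{eq:slope}.
Lemma~\ref{lem:tangent} then gives $M_{\tD}(D)\ge f(0)=M_{\tD}(\tD)$.

Conversely, suppose that $I$ and $J$ violate the matroid condition, and let $d=|I|$.
Take a minimal $T$ with $I\subseteq T\subseteq I\cup J$ and $\rho(T)>d$.
No single element can be added to $I$, so $T\setminus I$ has two distinct elements $i$ and $j$.
By minimality, $\rho(T)=d+1$, and every feasible subset of $T$ of size $d+1$ contains both $i$ and $j$.

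In both distributions, give value $1$ to the bidders in $T\setminus\{i,j\}$ and value $0$ to the bidders outside $T$.
Under $\tD$, each of $i$ and $j$ has value $0.9$ with probability $1/6$ and value $0.4$ otherwise.
The corresponding virtual values are $0.9$ and $0.3$.
Under $D$, both have value $0.9$.

Since $I$ is feasible, $M_{\tD}(\tD)=W(Q)\ge d$.
If one of $i,j$ bids $0.9$ and the other bids at least $0.4$, then some feasible set has virtual welfare at least $(d-1)+1.2$, while a feasible set that omits $i$ or $j$ has at most $d$.
So under $D$ both are served, and each pays at most $0.4$.
At most $d-1$ other members of $T$ are served, and the bidders outside $T$ pay nothing.
Hence $M_{\tD}(D)\le d-0.2<M_{\tD}(\tD)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK}
M.~Arsenis, O.~Drosis, and R.~Kleinberg.
Revenue monotonicity under misspecified bidders.
arXiv:2007.10602, 2020.

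\bibitem{AM}
L.~M. Ausubel and P.~R. Milgrom.
Ascending auctions with package bidding.
\emph{Frontiers of Theoretical Economics}, 1(1), 2002.

\bibitem{BCD}
J.~Brustle, Y.~Cai, and C.~Daskalakis.
Multi-item mechanisms without item-independence: Learnability via robustness.
In \emph{EC}, 2020. arXiv:1911.02146.

\bibitem{CCPV}
G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak.
Maximizing a monotone submodular function subject to a matroid constraint.
\emph{SIAM Journal on Computing}, 40(6):1740--1766, 2011.

\bibitem{CHMY}
Z.~Chen, Z.~Huang, D.~Majdi, and Z.~Yan.
Strong revenue (non-)monotonicity of single-parameter auctions.
arXiv:2205.08062, second version.

\bibitem{DHP}
N.~R. Devanur, Z.~Huang, and C.-A. Psomas.
The sample complexity of auctions with side information.
In \emph{STOC}, 2016. Corrected proof of strong monotonicity in arXiv:1511.02296, fifth version.

\bibitem{DRS}
S.~Dughmi, T.~Roughgarden, and M.~Sundararajan.
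Revenue submodularity.
\emph{Theory of Computing}, 8:95--119, 2012.

\bibitem{Edmonds}
J.~Edmonds.
Matroids and the greedy algorithm.
\emph{Mathematical Programming}, 1:127--136, 1971.

\bibitem{GHZ}
C.~Guo, Z.~Huang, and X.~Zhang.
Settling the sample complexity of single-parameter revenue maximization.
In \emph{STOC}, 2019. arXiv:1904.04962.

\bibitem{Hartline}
J.~D. Hartline.
\emph{Mechanism Design and Approximation}, Chapter~3.
Book manuscript.

\bibitem{Myerson}
R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\end{thebibliography}

\end{document}
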